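\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{$\sigma$-Porosity of the set of strict contractions via two convex combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.}
We give a short proof of the theorem of Bargetz and Dymond that the strict contractions are $\sigma$-porous among the non-expansive self-mappings of a bounded, closed, convex set in a Banach space. The proof consists of two convex combinations, the choice of an almost nearest point and the triangle inequality. It also yields their stronger theorem on pointwise Lipschitz constants in separable spaces.
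\end{abstract}

\section{Introduction}

Let $C$ be a bounded, closed and convex subset of a Banach space $X$. Banach's fixed point theorem applies to only a small part of the space of non-expansive mappings $C\to C$, since the strict contractions form a $\sigma$-porous set. For Hilbert spaces this was proved by F.~S.~De~Blasi and J.~Myjak~\cite{DM} by means of Kirszbraun's theorem. S.~Reich~\cite{Rei} asked about the general case, which was settled by C.~Bargetz and M.~Dymond~\cite{BD}. For separable $X$ they showed in addition that every mapping outside a $\sigma$-porous set has Lipschitz constant one at residually many points. This note gives a simpler proof of both of their theorems.

The difficulty is to make a given mapping $f$ steeper without pushing its Lipschitz constant above one. In~\cite{BD} the Lipschitz constant of $f$ is first confined to a narrow interval. A point and a direction of almost maximal stretching are then found with the Hahn--Banach theorem and Lebesgue's differentiation theorem, and $f$ is composed with a finely tuned deformation of $C$. Extensions to geodesic spaces and unbounded domains appear in~\cite{BDR} and~\cite{BRT}. The simplest earlier proof that we know of is due to M.~Dymond~\cite{Dym}, whose method is elementary and also removes the separability assumption from the second theorem. He constructs a radial mapping which collapses a small ball, estimates its Lipschitz constant, composes $f$ with it, rescales to restore non-expansiveness, and finally inserts a tent of slope one in a direction chosen so as to remain in~$C$.

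We avoid such constructions by letting the perturbation overshoot. Let $\A$ be the set of mappings with Lipschitz constant at most $b<1$. Close to any $f\in\A$ it is easy to write down a $4$-Lipschitz mapping $F$ which is too steep to be well approximated from $\A$. The largest open ball around $F$ that misses $\A$ almost touches $\A$ at some $h$. If we move a small fixed fraction of the way from $h$ to $F$, we are well inside this ball and, because $b<1$, still among the non-expansive mappings. This produces the required hole in $\A$.

The use of an almost nearest point is familiar from the proof of Riesz's lemma. Porosity of convex sets in normed spaces has been studied by V.~Olevskii, L.~Zaj\'{\i}\v{c}ek and F.~Strobin, see~\cite{Str}; there the holes may lie anywhere in the ambient space, whereas ours need non-expansive centres. Perturbing by a convex combination and testing the result on two points is a standard device, which is applied to constant mappings in~\cite{BD}. Our passage from porosity to residual subsets of $C$ follows~\cite{BD}, with the relevant open sets written as in~\cite{Dym}.

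We use the same notion of porosity as~\cite{BD}, also known as lower porosity; see~\cite{Zaj}. Open balls are denoted by $B(x,r)$. A subset $A$ of a metric space $(M,d)$ is \emph{porous} if each $x\in A$ admits $\alpha,\varepsilon_0>0$ such that, whenever $0<\varepsilon<\varepsilon_0$, some $y\in M$ satisfies $d(x,y)\leq\varepsilon$ and $B(y,\alpha\varepsilon)\cap A=\emptyset$. Countable unions of porous sets are called \emph{$\sigma$-porous}. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\section{Construction}

Throughout, $X$ is a Banach space and $C\subseteq X$ is bounded, closed and convex and has at least two points. For $f\colon C\to C$, $U\subseteq C$ and $x\in C$ we put
\[
\lip(f,U)=\sup_{\substack{y,z\in U\\ y\neq z}}\frac{\|f(y)-f(z)\|}{\|y-z\|},
\qquad
\lip(f,x)=\lim_{r\to0+}\ \sup_{\substack{y\in C\\ 0<\|y-x\|<r}}\frac{\|f(y)-f(x)\|}{\|y-x\|}
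\]
and $\lip(f)=\lip(f,C)$. The distance between any two mappings $f,g\colon C\to C$ is $\|f-g\|_\infty=\sup_{x\in C}\|f(x)-g(x)\|$. The space of \emph{non-expansive mappings} and its subset of \emph{strict contractions} are
\[
\M=\{f\colon C\to C : \lip(f)\leq1\}
\qquad\text{and}\qquad
\N=\{f\in\M : \lip(f)<1\}.
\]
The results to be proved are Theorems~2.1 and~2.2 of~\cite{BD}.

\begin{theorem}\label{thm:main}
$\N$ is $\sigma$-porous in $\M$.
\end{theorem}

\begin{theorem}\label{thm:separable}
If $X$ is separable, then $\M$ has a $\sigma$-porous subset $\widetilde{\N}$ such that
\[
R(f)=\{x\in C : \lip(f,x)=1\}
\]
is residual in $C$ whenever $f\in\M\setminus\widetilde{\N}$.
\end{theorem}

Both follow from the next lemma. Theorem~\ref{thm:main} needs only the case $U=C$.

\begin{lemma}\label{lem:porous}
Let $b\in(0,1)$ and let $U\subseteq C$ be non-empty and relatively open. Then
\[
\N_b(U)=\{f\in\M : \lip(f,U)\leq b\}
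\]
is porous in $\M$.
\end{lemma}

Translating and dilating $C$ affects neither Lipschitz constants nor porosity. We may therefore assume that $0\in U$ and that $C$ contains a unit vector $e$. Write $\A=\N_b(U)$ and $D=\diam C$, and choose $r_0\in(0,1/3)$ with $B(0,r_0)\cap C\subseteq U$.

Let $f\in\A$ and $0<r<r_0$. Our first convex combination is
\begin{equation}\label{eq:F}
F(x)=(1-3r)f(x)+3\min\{\|x\|,r\}\,e,\qquad x\in C.
\end{equation}
It gives weight $1-3r$ to $f(x)$ and weight $3r$ to a point of the segment $[0,e]\subseteq C$. Hence $F$ maps $C$ into $C$ and $\|F-f\|_\infty\leq3Dr$. Moreover, $\lip(F)\leq1+3=4$ and
\[
\|F(re)-F(0)\|\geq3r-\|f(re)-f(0)\|\geq2r.
\]
A member of $\M$ sends $0$ and $re$ to points at most $r$ apart, so it differs from $F$ by at least $r/2$ at $0$ or at $re$. As $f\in\A\subseteq\M$, the distance $\delta=\dist(F,\A)$ therefore satisfies
\begin{equation}\label{eq:delta}
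r/2\leq\delta\leq\|F-f\|_\infty\leq3Dr.
\end{equation}

Now put $t=(1-b)/4$. Since $\delta>0$, there is $h\in\A$ with $\|h-F\|_\infty\leq(1+t)\delta$. Our second convex combination is the mapping $g\colon C\to C$ given by
\[
g=(1-t)h+tF.
\]

\begin{lemma}\label{lem:g}
The mapping $g$ is non-expansive.
\end{lemma}
\begin{proof}
We have $\lip(g,U)\leq b+4t=1$. If $U=C$, there is nothing more to prove.

In general, $g$ is also non-expansive on $V=\{x\in C:\|x\|\geq r\}$. Indeed, the last term of~\eqref{eq:F} is constant on $V$, so both $F$ and $h$ are non-expansive there. Since $U$ contains all points of $C$ of norm at most $r$, only pairs $x,y\in C$ with $\|x\|<r<\|y\|$ remain. For such a pair, take $z\in[x,y]$ with $\|z\|=r$. Then $x,z\in U$ and $z,y\in V$, whence
\[
\|g(x)-g(y)\|\leq\|x-z\|+\|z-y\|=\|x-y\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:porous}]
By Lemma~\ref{lem:g} we have $g\in\M$, and by the choice of $h$,
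\[
\|g-F\|_\infty=(1-t)\|h-F\|_\infty\leq(1-t^2)\delta.
\]
The triangle inequality and~\eqref{eq:delta} now give
\[
\|g-f\|_\infty\leq\delta+\|F-f\|_\infty\leq6Dr
\qquad\text{and}\qquad
\dist(g,\A)\geq\delta-(1-t^2)\delta\geq\frac{t^2r}{2}.
\]
On writing $\varepsilon=6Dr$, this is the porosity condition at $f$, with $\varepsilon_0=6Dr_0$ and $\alpha=t^2/(12D)$.
\end{proof}

It remains to take countable unions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\N=\bigcup_{n\geq2}\N_{1-1/n}(C)$, and each of these sets is porous by Lemma~\ref{lem:porous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
Let $(U_i)_{i\geq1}$ be a base for the topology of $C$ consisting of non-empty sets. By Lemma~\ref{lem:porous},
\[
\widetilde{\N}=\bigcup_{i\geq1}\bigcup_{n\geq2}\N_{1-1/n}(U_i)
\]
is $\sigma$-porous. Let $f\in\M\setminus\widetilde{\N}$, so that $\lip(f,U_i)=1$ for every $i$. For $n\geq2$ consider
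\[
G_n=\bigcup_{y\in C}\Bigl\{x\in C : \|y-x\|<\tfrac1n\ \text{ and }\ \|f(y)-f(x)\|>\bigl(1-\tfrac1n\bigr)\|y-x\|\Bigr\}.
\]
This set is open in $C$, being a union of open sets. It meets every $U_i$ of diameter less than $1/n$, because $\lip(f,U_i)=1$, and so it is dense in $C$. Finally, every $x\in\bigcap_{n\geq2}G_n$ satisfies $\lip(f,x)=1$. Thus $R(f)$ is residual.
\end{proof}

\begin{remark}
The proofs use neither the completeness of $X$ nor the closedness of $C$. These hypotheses serve only to make $\M$ and $C$ complete, so that the exceptional sets are negligible by Baire's theorem. Separability enters only through the countable base $(U_i)$. For the non-separable version of Theorem~\ref{thm:separable}, which is not reproved here, see~\cite{Dym}.
\end{remark}

\end{document}
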